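\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\IDf}{\mathsf{IDf}}
\newcommand{\IDF}{\mathsf{IDF}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Third-Order Coding Rate of\\ Identification with Noiseless Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest size $N^*$ of an identification code for a discrete memoryless channel (DMC) with noiseless feedback, with both error probabilities held fixed. We determine $\ln\ln N^*$ up to a bounded term, for deterministic and for randomized encoding. The result covers every DMC of positive transmission capacity, except for one degenerate class under deterministic encoding, where the remainder is $O(\ln n)$. In particular, the second-order capacity is found in all cases. It depends only on the sum of the two error probabilities and is attained by timid/bold coding, which answers a question of Mross, Deppe, and Jorswieck. For positive dispersion, the third-order term is $(\theta-\frac12)\ln n$, with an explicit channel constant $\theta\ge0$ that can be strictly positive. The codes generate common randomness until a stopping time and then send a tag of variable length. The converse approximates output distributions on pruned trees.
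\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} identification via channels \cite{AD1}, the receiver holds a candidate message and only has to decide whether this candidate was sent. With a randomized encoder, the number $N$ of messages can then be doubly exponential in the blocklength $n$, so that codes are compared through $\ln\ln N$.

Noiseless feedback turns the channel output into randomness known at both terminals. Ahlswede and Dueck \cite{AD2} showed that the capacity then becomes a maximal output entropy. The maximum runs over input symbols if the encoder is deterministic, and over input distributions if it is randomized.

Refinements of capacity theorems at a fixed error probability go back to Strassen \cite{Str}; see also \cite{Hay,PPV}. Watanabe \cite{Wat} obtained the second-order term for identification without feedback. The work closest to ours is that of Mross, Deppe, and Jorswieck \cite{MDJ}, who treat feedback. They find the coefficient of $\sqrt n$ in the limit where the error of the second kind $\lambda_2$ tends to zero, for randomized encoding on all DMCs and for deterministic encoding on simple-dispersion DMCs. For compound-dispersion channels, they state a lower bound based on the timid/bold coding of Wagner, Shende, and Altu\u{g} \cite{WSA} and ask whether it can be improved. For fixed $\lambda_2$, their bounds differ even on the binary symmetric channel (BSC): the achievability involves a quantile at the error of the first kind $\lambda_1$, and the converse involves one at $\lambda_1+\lambda_2$.

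This paper closes both gaps and also determines the next term. For positive dispersion and all fixed $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$, we prove in both encoding models that
\[
\ln\ln N^*=nH+\sqrt n\,L(\lambda_1+\lambda_2)+\left(\theta-\tfrac12\right)\ln n+O(1),
\]
where $H$ is the capacity and $L$ and $\theta$ are explicit. The term $-\frac12\ln n$ is familiar from almost lossless source coding \cite{Str,KV}. The term $\theta\ln n$ is a gain from adapting the input to the past outputs. A deterministic encoder obtains it by switching between inputs of equal dispersion but different skewness. A randomized encoder obtains it by perturbing the optimal output distribution. Thus adaptation can help even where it brings nothing at second order.

Several ingredients come from earlier work. Hashing the fed-back output is the method of \cite{AD2}, and its combination with a likelihood threshold and a weighted Chernoff bound is from \cite{MDJ}. The function $L$ is the timid/bold rate of \cite{WSA}. It arises from a control problem for diffusions \cite{McN} and is the quantile function of a known solution of the $G$-heat equation \cite{PZ}. Bolthausen \cite{Bol} showed that a martingale with constant conditional variances can deviate from normality by order $n^{-1/2}\ln n$; for deterministic encoding, $\theta$ measures this effect exactly. Perturbations of the input distribution of order $n^{-1/2}$ appear in Moulin's analysis of transmission \cite{Mou}, where they affect the constant term. Our computation of $\theta$ uses a corrector, in the spirit of perturbed test functions \cite{Eva}. Our converse counts approximations of output distributions, as in \cite{HV}, and penalizes the size of a tree, as in cost-complexity pruning \cite{CART}. Apart from textbook probability, the proofs rely only on the exponential error bound for transmission codes, stated in Section~\ref{sec:ach}.

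Sections~\ref{sec:det} and~\ref{sec:rand} state the deterministic and the randomized result, and Section~\ref{sec:num} evaluates them on three channels. The proofs are given in Sections~\ref{sec:pdet} and~\ref{sec:prand}, with one Taylor expansion deferred to the Appendix.

\subsection{Notation}
Logarithms are natural. The standard normal density and distribution function are $\varphi$ and $\Phi$. For a distribution $q$ and $Y\sim q$, the mean, variance, and third central moment of $-\ln q(Y)$ are $H(q)$, $V(q)$, and $T(q)$. For a law $P$ on $\cY^n$ and a word $v$ of length $|v|\le n$, we write $P(v)$ for the probability that the output starts with $v$, and $P(\cdot|v)$ for the law of the next symbol. For a nonnegative function $w$ on $\cY^n$, let $\|w\|_1=\sum_yw(y)$. We set $\sgn z=+$ for $z\ge0$ and $\sgn z=-$ otherwise. The positive constants $c,C$ may change from line to line. They and all $O(\cdot)$ terms depend only on the channel and on $\lambda_1,\lambda_2$.

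\section{Deterministic Identification with Feedback}\label{sec:det}
\subsection{System Model and Preliminaries}
Throughout, $W$ is a DMC with finite alphabets $\cX,\cY$, rows $W_x=W(\cdot|x)$, and positive transmission capacity. Outputs that no input can produce are deleted. We fix $\lambda_1,\lambda_2>0$ with
\[
\epsilon:=\lambda_1+\lambda_2<1 .
\]
A deterministic feedback encoder chooses each input $X_k$ as a function of $Y^{k-1}$.

\begin{definition}\label{def:code}
A \emph{deterministic $(n,N,\lambda_1,\lambda_2)$ identification-feedback (IDf) code} consists of $N$ such encoders, with output laws $P_1,\dots,P_N$ on $\cY^n$, and sets $\mathcal D_1,\dots,\mathcal D_N\subseteq\cY^n$ such that $P_i(\mathcal D_i^c)\le\lambda_1$ and $P_i(\mathcal D_j)\le\lambda_2$ for all $i\ne j$. The largest possible $N$ is denoted by $N^*_{\IDf}(n)$.
\end{definition}

The capacity is $C_{\IDf}=\max_xH(W_x)$ \cite{AD2,MDJ}. If it vanishes, all rows are point masses and $N^*_{\IDf}(n)=|\cY|^n$, so we assume $C_{\IDf}>0$ in the deterministic model. The \emph{second-order capacity} is
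\[
L_{\IDf}(\lambda_1,\lambda_2)=\liminf_{n\to\infty}\frac{\ln\ln N^*_{\IDf}(n)-nC_{\IDf}}{\sqrt n}.
\]
Let $\cX^*=\{x:H(W_x)=C_{\IDf}\}$, and let $\sigma_-^2$ and $\sigma_+^2$ be the minimum and the maximum of $V(W_x)$ over $\cX^*$. The channel is \emph{simple-dispersion} if $\sigma_-=\sigma_+>0$.

\begin{theorem}[{Mross, Deppe, and Jorswieck \cite[Theorem 2]{MDJ}}]\label{thm:old}
The limit $\lim_{\lambda_2\to0}L_{\IDf}(\lambda_1,\lambda_2)$ is at least $\sigma_-\Phi^{-1}(\lambda_1)$ for $\lambda_1\le\frac12$ and at least $\sigma_+\Phi^{-1}(\lambda_1)$ for $\lambda_1>\frac12$. The bound is tight for simple-dispersion channels.
\end{theorem}

For $\sigma_+>0$, the timid/bold rate is
\begin{equation}\label{eq:L}
L(\epsilon)=\begin{cases}
\sigma_-\Phi^{-1}\!\left(\dfrac{\epsilon(\sigma_-+\sigma_+)}{2\sigma_-}\right),&\epsilon\le\dfrac{\sigma_-}{\sigma_-+\sigma_+},\\[2.5ex]
-\sigma_+\Phi^{-1}\!\left(\dfrac{(1-\epsilon)(\sigma_-+\sigma_+)}{2\sigma_+}\right),&\text{otherwise.}
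\end{cases}
\end{equation}
The lower bound stated in \cite[Section IV]{MDJ} is $L(\lambda_1)$. For the third-order term, we also need
\[
\cX_\pm=\{x\in\cX^*:V(W_x)=\sigma_\pm^2\},\qquad
\Delta_\pm=\max_{x\in\cX_\pm}T(W_x)-\min_{x\in\cX_\pm}T(W_x).
\]

\subsection{Main Result}
\begin{theorem}\label{thm:det}
The following expansions hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] If $\sigma_->0$, then
\[
\ln\ln N^*_{\IDf}(n)=nC_{\IDf}+\sqrt n\,L(\epsilon)+\left(\theta_{\IDf}-\tfrac12\right)\ln n+O(1),
\]
where
\begin{equation}\label{eq:thetadet}
\theta_{\IDf}=\frac{1}{3\sqrt{2\pi e}\,(\sigma_-+\sigma_+)}\left(\frac{\sigma_+\Delta_-}{\sigma_-^2}+\frac{\sigma_-\Delta_+}{\sigma_+^2}\right).
\end{equation}
\item[(b)] If $\sigma_+=0$, then $\ln\ln N^*_{\IDf}(n)=nC_{\IDf}+O(1)$.
\item[(c)] If $\sigma_-=0<\sigma_+$, then $\ln\ln N^*_{\IDf}(n)=nC_{\IDf}+\sqrt n\,L(\epsilon)+O(\ln n)$.
\end{enumerate}
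\end{theorem}

The proof occupies Section~\ref{sec:pdet}. The first consequence below settles the question from \cite{MDJ}.

\begin{corollary}
If $\sigma_+>0$, then $L_{\IDf}(\lambda_1,\lambda_2)=L(\lambda_1+\lambda_2)$, which tends to $L(\lambda_1)$ as $\lambda_2\to0$. If all rows are permutations of one distribution $q$ with $V(q)>0$, as for a noisy BSC, then
\[
\ln\ln N^*_{\IDf}(n)=nH(q)+\sqrt{nV(q)}\,\Phi^{-1}(\lambda_1+\lambda_2)-\tfrac12\ln n+O(1).
\]
\end{corollary}
\begin{IEEEproof}
The first claim follows from (a), (c), and the continuity of $L$. In the second, $\sigma_-=\sigma_+$ and $\Delta_\pm=0$.
\end{IEEEproof}

\section{Randomized Identification with Feedback}\label{sec:rand}
\subsection{System Model and Preliminaries}
A randomized encoder draws a deterministic feedback encoder using private randomness. Allowing such encoders in Definition~\ref{def:code} gives \emph{IDF codes} and the quantities $N^*_{\IDF}(n)$ and $L_{\IDF}(\lambda_1,\lambda_2)$.

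The capacity $C_{\IDF}$ is the maximum of $H(q)$ over the convex hull of the rows \cite{AD2,MDJ}. The maximizer $q^*$ is unique by strict concavity. It has full support, because $-s\ln s$ has infinite slope at $s=0$. Put $V=V(q^*)$.

\begin{theorem}[{Mross, Deppe, and Jorswieck \cite[Theorem 5]{MDJ}}]
We have $\lim_{\lambda_2\to0}L_{\IDF}(\lambda_1,\lambda_2)=\sqrt V\,\Phi^{-1}(\lambda_1)$.
\end{theorem}

Let $\xi_*(y)=-\ln q^*(y)-C_{\IDF}$. The derivative of the entropy at $q^*$ in the direction $W_x-q^*$ is $\E_{W_x}[\xi_*]$, so this number is at most zero. Let $\cX_0$ be the set of inputs for which it equals zero. For functions on $\cY$, put $\langle\eta,\eta'\rangle=\E_{q^*}[\eta\eta']$, with norm $\|\cdot\|$. Let $\cK$ be the convex cone generated by the functions $W_x/q^*-1$, $x\in\cX_0$. It is finitely generated and hence closed. Define
\begin{equation}\label{eq:beta}
\beta_\pm=\max\{\pm\langle\eta,\xi_*^2\rangle:\eta\in\cK,\ \|\eta\|\le1\}.
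\end{equation}
These numbers measure how fast the encoder can raise or lower the variance without a first-order loss of entropy.

\subsection{Main Result}
\begin{theorem}\label{thm:rand}
If $V>0$, then
\[
\ln\ln N^*_{\IDF}(n)=nC_{\IDF}+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\left(\theta_{\IDF}-\tfrac12\right)\ln n+O(1),
\qquad\theta_{\IDF}=\frac{\beta_+^2+\beta_-^2}{16V}.
\]
If $V=0$, then $\ln\ln N^*_{\IDF}(n)=n\ln|\cY|+O(1)$.
\end{theorem}
This is proved in Section~\ref{sec:prand}.

\begin{corollary}
For $V>0$, the third-order term is $-\frac12\ln n$ if and only if $\E_{W_x}[\xi_*^2]=V$ for all $x\in\cX_0$.
\end{corollary}
\begin{IEEEproof}
Both $\beta_+$ and $\beta_-$ vanish exactly when $\xi_*^2$ is orthogonal to all generators of $\cK$.
\end{IEEEproof}

\section{Numerical Results}\label{sec:num}
The compound-dispersion channel of \cite[Example 1]{MDJ} has two optimal inputs, with variances of about $0.213$ and $1.44$ bits$^2$. Take $\lambda_1=\lambda_2=0.05$. In bits, Theorem~\ref{thm:old} bounds the second-order capacity from below by about $-0.76$, and the timid/bold bound of \cite{MDJ} gives about $-0.62$. The exact value is $L(0.1)\approx-0.42$. Since $\cX_\pm$ are singletons, $\theta_{\IDf}=0$.

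Next, take two inputs and $14$ outputs. Let $W_0$ have one entry $\frac14$, twelve entries $\frac1{16}$, and one zero. Let $W_1$ have six entries $\frac18$ and eight entries $\frac1{32}$. Both rows have entropy $\frac72\ln2$ and variance $\frac34\ln^22$, so the channel is simple-dispersion. The third moments are $\mp\frac34\ln^32$, which gives
\[
\theta_{\IDf}=\frac{2\ln2}{3\sqrt{2\pi e}}\approx0.112 .
\]

For randomized encoding, take $W_0=(\frac14,\frac34,0,0)$ and $W_1=(\frac58,0,\frac3{16},\frac3{16})$. Then $q^*=\frac13W_0+\frac23W_1=(\frac12,\frac14,\frac18,\frac18)$ and $V=\frac{11}{16}\ln^22$. The cone $\cK$ is the line spanned by $\eta=(W_1-W_0)/q^*$, for which $\|\eta\|^2=\frac{99}{32}$ and $\langle\eta,\xi_*^2\rangle=\frac34\ln^22$. Hence $\theta_{\IDF}=\frac4{121}\ln^22\approx0.016$. The gain is positive although the optimal input distribution is unique.

\section{Proof of Theorem~\ref{thm:det}}\label{sec:pdet}
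We use notation that will carry over to randomized encoding. Let $\cQ$ be the set of rows of $W$, and write $H=C_{\IDf}$ and $N^*=N^*_{\IDf}$. Call a law $P$ on $\cY^n$ \emph{admissible} if $P(\cdot|v)\in\cQ$ whenever $|v|<n$ and $P(v)>0$. The admissible laws are exactly the output laws of encoders. Words of probability zero are ignored below.

For $q\in\cQ$ and $Y\sim q$, put
\[
\xi=-\ln q(Y)-H,\qquad d=-\E[\xi]=H-H(q)\ge0,\qquad m_k=\E[\xi^k].
\]
The dependence on $q$ is suppressed. Each absolute moment of $\xi$ is bounded uniformly over all distributions $q$ on $\cY$, because $s|\ln s|^k$ is bounded on $(0,1]$. For a function $U(\tau,r)$, define
\[
\D_qU(\tau,r)=\E[U(\tau-1,r-\xi)]-U(\tau,r).
\]
Up to constants, $\tau$ will be the remaining time. The variable $r$ will be the self-information that is still needed, in excess of $H$ per remaining symbol.

\subsection{Comparison Functions}\label{sec:comp}
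Until Section~\ref{sec:zero}, assume $\sigma_->0$ and write $\theta=\theta_{\IDf}$. Let $\sigma=\sigma(z)=\sigma_{\sgn z}$ and
\[
f(z)=\frac{2\,\varphi(z/\sigma)}{\sigma_-+\sigma_+},\qquad F(z)=\int_{-\infty}^zf,\qquad
\omega(z)=\frac1{1+z^2},\qquad p(z)=(1+|z|)^5 .
\]
Then $F^{-1}=L$ and $f'=-zf/\sigma^2$, and $f''=(z^2-\sigma^2)f/\sigma^4$ on each half-line. Derivatives at zero are taken from the right. Unless stated otherwise, functions of one variable are evaluated at
\[
z=u/\sqrt\tau,\qquad\text{where}\quad u=r-\theta\ln\tau .
\]

\begin{lemma}\label{lem:U}
There are functions $U_\pm(\tau,r)$ and constants $\tau_0,r_0,C$, and $c\in(0,1]$ such that the following hold for all $\tau\ge\tau_0$ and all real $r$.
\begin{enumerate}
\item[(U1)] $|U_\pm-F|\le C\tau^{-1/2}$.
\item[(U2)] $U_+\ge c\tau^{-3/4}\omega$, and $U_+(\tau_0,r)\ge1$ if $r\ge r_0$. Some $q=q(\tau,r)\in\cQ$ with $|\xi|\le C$ and $H(q)\ge H/2$ satisfies $\D_qU_+\le0$.
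\item[(U3)] $U_-\le1-c\tau^{-3/4}\omega$. If $U_-(\tau,r)>0$, then $z\ge-\ln\tau$ and $\D_qU_-\ge c\tau^{-7/4}\omega$ for every $q\in\cQ$.
\end{enumerate}
\end{lemma}

The margins proportional to $\omega$ will pay for tag errors in the achievability proof and for description length in the converse. To construct $U_\pm$, define the gain
\begin{equation}\label{eq:g}
g(z)=\max_{x\in\cX_{\sgn z}}T(W_x)\,\frac{z^2-\sigma^2}{6\sigma^4}.
\end{equation}
For a standard normal $Z$, we have $\E[Z^2-1]=0$ and $\E[(Z^2-1)^+]=2\varphi(1)=2/\sqrt{2\pi e}$. So the mean of $g$ under $f$, conditioned on the half-line of sign $\pm$, is $\Delta_\pm/(3\sqrt{2\pi e}\,\sigma_\pm^2)$. The measure $f\sigma^{-2}dz$ gives these half-lines masses proportional to $1/\sigma_\pm$. Therefore \eqref{eq:thetadet} is equivalent to
\begin{equation}\label{eq:solv}
\int_{\mathbb R}(g-\theta)f\sigma^{-2}\,dz=0 .
\end{equation}
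Define
\[
I(z)=2\int_{-\infty}^z(g-\theta)f\sigma^{-2},\qquad G(z)=f(z)\int_0^z\frac If .
\]
By \eqref{eq:solv}, $-I(z)$ is the corresponding integral over $(z,\infty)$. As $|g|\le C(1+z^2)$, it follows that $|I|\le C(1+|z|)f$ in both tails. The derivative $G'=I-zG/\sigma^2$ is continuous. On each half-line, $g$ is locally Lipschitz with $|g'|\le C(1+|z|)$, and differentiation gives
\begin{equation}\label{eq:G}
\frac{\sigma^2}2G''+\frac z2G'+\frac12G=(g-\theta)f,\qquad |G^{(k)}|\le Cpf\quad(0\le k\le3),
\end{equation}
where $G''$ is locally Lipschitz and $G'''$ exists almost everywhere.

Since $-\frac z2\omega'=\omega-\omega^2$ and $|\omega''|\le6\omega^2$, we can fix $A$ so large that, for all $q$ and $z$,
\begin{equation}\label{eq:B}
B_q:=\frac A4f-\frac{m_2}2\omega''-\frac z2\omega'-\frac34\omega
\ \ge\ \frac A4f+\frac\omega4-(1+3m_2)\omega^2\ \ge\ \frac\omega8 .
\end{equation}
Let $\psi(u)=\sqrt{1+u^2}$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $[-1,1]$, and zero outside $[-2,2]$. We set
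\begin{equation}\label{eq:U}
U_\pm=F+\tau^{-1/2}G\pm\tau^{-3/4}(\omega-Af)\mp\tau^{-11/8}\psi(u)\chi(z).
\end{equation}
The last term deals with the region near $z=0$, where the variance switches.

\begin{lemma}\label{lem:exp}
Define
\begin{align*}
\Gamma_q&=d-\frac{(m_2-\sigma^2)z}{2\sigma^2\sqrt\tau}+\frac1\tau\left(g-m_3\frac{z^2-\sigma^2}{6\sigma^4}\right),\\
R_q&=p\left(d\tau^{-1/2}+|m_2-\sigma^2|\tau^{-1}\right),\qquad
S_q=\chi(z)\big(\E[\psi(u-\xi)]-\psi(u+d)\big).
\end{align*}
There is a constant $u_0$ such that, for large $\tau$ and uniformly in $r$ and $q$,
\begin{align}
\D_qU_\pm={}&\tau^{-1/2}f\,[\Gamma_q+O(R_q)]\pm\tau^{-5/4}d\,\omega'\mp\tau^{-7/4}B_q+O(\tau^{-15/8}\omega)\notag\\
&\mp\tau^{-11/8}S_q+O(\tau^{-3/2})\,\mathbf 1\{|u|\le u_0\}.\label{eq:exp}
\end{align}
\end{lemma}
Lemma~\ref{lem:exp} is proved in the Appendix. Jensen's inequality gives $S_q\ge0$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:U}]
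All statements are for sufficiently large $\tau$.

\emph{Step 1: Size of $U_\pm$.} By \eqref{eq:U},
\begin{equation}\label{eq:size}
U_\pm=F\pm\tau^{-3/4}\omega+O(\tau^{-1/2}pf),
\end{equation}
which gives (U1). The Gaussian tail estimate shows that $\min\{F,1-F\}$ lies between two constant multiples of $f/(1+|z|)$. For $|z|\le\ln\tau$, the error term in \eqref{eq:size} is thus at most $\min\{F,1-F\}$ in absolute value. Moreover,
\begin{equation}\label{eq:tail}
pf=O(\tau^{-2}\omega)\qquad\text{for }|z|>\ln\tau .
\end{equation}
It follows that $U_+\ge\frac12\tau^{-3/4}\omega$ and $U_-\le1-\frac12\tau^{-3/4}\omega$ everywhere, that $U_+\ge1$ for $z>\ln\tau$, and that $U_-<0$ for $z<-\ln\tau$.

If $U_->0$ and $z<0$, then $\tau^{-3/4}\omega\le2F\le Cf/(1+|z|)$. Hence $\tau^{-3/4}\omega/f\le\min\{C/(1+|z|),\tau^{-3/4}/f\}$, which tends to zero uniformly in $z$. Since $|\omega'|\le\omega$, and $\omega'\le0$ for $z\ge0$, we obtain
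\begin{equation}\label{eq:drift}
-\tau^{-5/4}d\,\omega'\ge-\tfrac14\tau^{-1/2}fd\qquad\text{whenever }U_->0 .
\end{equation}

\emph{Step 2: The range $|z|>\ln\tau$.} Here the second line of \eqref{eq:exp} vanishes, and its first term is $O(\tau^{-2}\omega)$ by \eqref{eq:tail}. By \eqref{eq:B}, every $q$ with $d=0$ gives $\D_qU_+\le0$. If $U_->0$, then $z>0$ and $\omega'<0$, so every $q$ gives $\D_qU_-\ge\tau^{-7/4}\omega/16$. From now on, let $|z|\le\ln\tau$.

\emph{Step 3: Rows with $d>0$.} There are finitely many rows, so $d\ge c$ and $\Gamma_q+O(R_q)\ge d/2$. If $U_->0$, then by \eqref{eq:drift} the first two terms of \eqref{eq:exp} sum to at least $\frac14\tau^{-1/2}fd$. This exceeds the indicator term, so $\D_qU_-\ge\tau^{-7/4}\omega/16$.

\emph{Step 4: Rows with $d=0$.} If $m_2=\sigma^2$, then $R_q=0$, and $\Gamma_q\ge0$ by \eqref{eq:g}. Otherwise, $m_2\in[\sigma_-^2,\sigma_+^2]$ implies $-(m_2-\sigma^2)z\ge c|z|$, and so
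\[
\Gamma_q+O(R_q)\ge(c|u|-Cp)/\tau .
\]
There is a constant $u_1\ge u_0$ such that the right side is nonnegative for $|u|>u_1$. Indeed, $p\le32$ if $|z|\le1$, while $|u|>\sqrt\tau$ and $p\le(1+\ln\tau)^5$ otherwise. In both cases, the first term and the indicator term of \eqref{eq:exp} therefore sum to at least $-C\tau^{-3/2}\mathbf 1\{|u|\le u_1\}$.

Now $\xi$ is not constant and $\psi$ is strictly convex. By compactness, $S_q\ge c$ for $|u|\le u_1$. Since $\frac{11}8<\frac32$, we again get $\D_qU_-\ge\tau^{-7/4}\omega/16$. This completes (U3).

For (U2), choose a row that attains the maximum in \eqref{eq:g}. Then $d=\Gamma_q=R_q=0$, the term with $S_q$ dominates the indicator term, and \eqref{eq:B} gives $\D_qU_+\le0$.
\end{IEEEproof}

We abbreviate
\[
a_n=nH+\sqrt n\,F^{-1}(\epsilon)+\theta\ln n,\qquad F_n(a)=F\!\left(\frac{a-nH-\theta\ln n}{\sqrt n}\right).
\]
As $f$ and $zf$ are bounded, (U1) gives, uniformly in $a$,
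\begin{equation}\label{eq:start}
U_\pm(n+\tau_0,a-nH)=F_n(a)+O(n^{-1/2}).
\end{equation}
Also, for each fixed real $b$,
\begin{equation}\label{eq:slope}
\sqrt n\,\big(F_n(a_n+b)-\epsilon\big)\to b\,f(F^{-1}(\epsilon)).
\end{equation}

\subsection{Achievability (Nonzero variance)}\label{sec:ach}
Because the transmission capacity is positive, there is a $\gamma>0$ such that, for every sufficiently large $m$, some transmission code of length $m$ has at least $e^{\gamma m}$ codewords and maximal error probability at most $e^{-\gamma m}$ \cite[Section 5.6]{Gal}. Below, $t_1$ is always so large that this holds for all $m\ge t_1$.

\begin{lemma}\label{lem:hash}
Let $P$ be admissible on $\cY^n$. Let $\cV$ and $\cR$ be disjoint sets of words of length at most $n$ whose union is prefix-free and has total probability one. Suppose that $P(v)\le1/\rho$ on $\cV$ and $P(v)\le\delta$ on $\cR$. Put $\mu=\sum_{v\in\cV}P(v)e^{-\gamma(n+t_1-|v|)}$. If
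\[
3\mu+\delta\le\min\{\lambda_1,\lambda_2\}\qquad\text{and}\qquad P(\cR)+4\mu+2\delta\le\epsilon,
\]
then $N^*(n+t_1)\ge\lfloor e^{\rho\delta/2}\rfloor$.
\end{lemma}
\begin{IEEEproof}
Let $\cR_1$ be an inclusion-maximal subset of $\cR$ with $P(\cR_1)\le\lambda_1-\mu$, and let $\cR_2=\cR\setminus\cR_1$. Either $\cR_2$ is empty or $P(\cR_1)>\lambda_1-\mu-\delta$. In both cases, $P(\cR_2)\le\lambda_2-3\mu-\delta$.

For $v\in\cV$, take a transmission code as above of length $n+t_1-|v|$, with $M_v$ codewords. Give each message $i$ a tag $h_i(v)\in\{1,\dots,M_v\}$. Every encoder produces the law $P$ until the output reaches a word $v\in\cV\cup\cR$. If $v\in\cV$, it then sends the codeword for its tag. Otherwise it sends arbitrary symbols. The receiver testing $j$ rejects on $\cR_1$ and accepts on $\cR_2$. On $\cV$, it accepts if the decoded tag equals $h_j(v)$.

The error of the first kind is at most $P(\cR_1)+\mu\le\lambda_1$. The error of the second kind is at most $P(\cR_2)+\mu+\kappa_{ij}$, where $\kappa_{ij}=\sum_{v\in\cV}P(v)\mathbf 1\{h_i(v)=h_j(v)\}$. Draw all tags independently and uniformly. Since $e^s-1\le2s$ on $[0,1]$,
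\[
\E[e^{\rho\kappa_{ij}}]=\prod_{v\in\cV}\left(1+\frac{e^{\rho P(v)}-1}{M_v}\right)\le e^{2\rho\mu}.
\]
So $\kappa_{ij}>2\mu+\delta$ has probability at most $e^{-\rho\delta}$. Among $\lfloor e^{\rho\delta/2}\rfloor$ messages there are fewer than $e^{\rho\delta}$ pairs. Hence some choice of tags has $\kappa_{ij}\le2\mu+\delta$ for all $i\ne j$.
\end{IEEEproof}

Let $a=a_n-b$, with a constant $b$ chosen below. For a word $v$, put
\begin{equation}\label{eq:state}
t=n-|v|,\qquad\tau=t+\tau_0,\qquad r=a+\ln P(v)-tH .
\end{equation}
Appending an output symbol changes $(\tau,r)$ to $(\tau-1,r-\xi)$. Define $P$ recursively by $P(\cdot|v)=q(\tau,r)$, with $q$ from (U2). Then $U_+(\tau,r)$ is a supermartingale along the output.

Let $\rho=e^{a-r_0}$. Let $\cV$ consist of the words at which $P(v)\le1/\rho$ holds for the first time. Let $\cR$ consist of the words of length $n$ with no prefix in $\cV$.

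On $\cR$ we have $r>r_0$, and so $U_+\ge1$. On $\cV$, the bound $|\xi|\le C$ gives $|a+\ln P(v)|\le C$. Hence $z^2\le C(1+t)$ and $U_+\ge c(1+t)^{-2}$ there. Fix a constant $t_1$ such that $4e^{-\gamma t_1}\le\min\{\lambda_1,\lambda_2\}$ and $4e^{-\gamma(t+t_1)}\le c(1+t)^{-2}$ for all $t\ge0$. Optional stopping gives
\[
P(\cR)+4\mu\le U_+(n+\tau_0,a-nH)\le\epsilon-2n^{-1/2},
\]
where the last step holds for a large constant $b$ and all large $n$, by \eqref{eq:start} and \eqref{eq:slope}.

Every $q$ used has entropy at least $H/2$, so its largest entry is bounded away from one. Words in $\cR$ thus have exponentially small probability. Lemma~\ref{lem:hash} applies with $\delta=n^{-1/2}$ and yields
\[
\ln\ln N^*(n+t_1)\ge a_n-\tfrac12\ln n-O(1).
\]
As $a_{n+t_1}=a_n+O(1)$, this is the lower bound in (a).

\subsection{Converse (Nonzero variance)}\label{sec:conv}
If a nonnegative function $\nu$ on $\cY^n$ satisfies $\nu\le P_i$ and $\nu\le P_j$ for two messages $i\ne j$, then
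\begin{equation}\label{eq:overlap}
\|\nu\|_1\le P_i(\mathcal D_i^c)+P_j(\mathcal D_i)\le\epsilon .
\end{equation}
We therefore look for a small family of functions of mass greater than $\epsilon$ such that every admissible law dominates one of them.

For $w:\cY^n\to\{0,1,2,\dots\}$, let $\mathcal T(w)$ be the tree of all prefixes, of lengths $0$ to $n$, of words in the support of $w$. Define the cost
\[
\ell(w)=|\mathcal T(w)|+\sum_{y:\,w(y)>0}\ln w(y).
\]

\begin{lemma}\label{lem:count}
For $K\ge1$, at most $e^{CK}$ functions $w$ have $\ell(w)\le K$.
\end{lemma}
\begin{IEEEproof}
A nonempty tree is specified by $|\cY|$ bits per node, indicating the children of each node in breadth-first order. So there are at most $2^{|\cY|K+1}$ trees. The tree determines the support, which has at most $K$ elements. For a given support, each $w$ in question satisfies $1\le e^{2K}\prod_yw(y)^{-2}$, with the product taken over the support. Summing over $w$ shows that there are at most $e^{2K}(\pi^2/6)^K$ of them.
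\end{IEEEproof}

\begin{lemma}\label{lem:prune}
There is a constant $C_0$ such that, for every $n$, every admissible $P$ on $\cY^n$, and every real $a$, some $w$ satisfies
\[
e^{-a}w\le P,\qquad e^{-a}\big(\|w\|_1-\ell(w)\big)\ge\alpha(a):=F_n(a)-C_0n^{-1/2}.
\]
\end{lemma}
\begin{IEEEproof}
Use \eqref{eq:state} with $a-r_1$ in place of $a$, where $r_1$ is a constant chosen below. Write $U(v)=U_-(\tau,r)$ and $s(v)=e^aP(v)=e^{r_1+r+tH}$. Call $v$ \emph{alive} if $U$ is positive at all its prefixes, including the empty word $\varnothing$ and $v$ itself. Set $w=\lfloor s\rfloor$ on alive words of length $n$, and $w=0$ elsewhere. By \eqref{eq:start} and the boundedness of $f$, it suffices to prove
\begin{equation}\label{eq:lagr}
\|w\|_1-\ell(w)\ge e^aU(\varnothing).
\end{equation}
This is trivial if $\varnothing$ is not alive, so assume that it is.

At an alive word, (U3) and $\theta\ge0$ give $r\ge-\sqrt\tau\ln\tau$. Hence $r+tH\ge|r|+tH/2-C$. Also $1/\omega\le C(1+r^2)$. We can thus fix $r_1$, independently of $n$, $a$, and $P$, such that
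\begin{equation}\label{eq:margin}
2s(v)^{-1/2}\le c\tau^{-7/4}\omega
\end{equation}
at all alive words, with the constant $c$ of Lemma~\ref{lem:U}. In particular, $s(v)\ge4$.

If $v$ is alive and $|v|<n$, then (U3) and \eqref{eq:margin} give $\D_qU_-\ge1/s(v)$ for $q=P(\cdot|v)$. Children of $v$ that are not alive have $U\le0$, so
\[
s(v)U(v)+1\le\sum_{y\in\cY:\ vy\text{ alive}}s(vy)U(vy).
\]
If $v$ is alive and $|v|=n$, then (U3), \eqref{eq:margin}, and $\ln s\le2\sqrt s-2$ give
\[
s(v)U(v)\le s(v)-2\sqrt{s(v)}\le w(v)-1-\ln w(v).
\]
Sum these inequalities over all alive words. Every term $sU$ cancels except the one at the root. Since all words of $\mathcal T(w)$ are alive, \eqref{eq:lagr} follows.
\end{IEEEproof}

By \eqref{eq:slope}, there is a constant $b$ such that $J=\lceil a_n+b\rceil$ satisfies $\alpha(J)>\epsilon$ for large $n$. Put
\[
K=2f(0)\,e^J/\sqrt n .
\]
We claim that every admissible $P$ dominates a function of mass greater than $\epsilon$ of the form
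\begin{equation}\label{eq:family}
\nu=\max\{e^{1-j}w,\ e^{-j}w'\},\qquad j\in\{0,\dots,J\},\quad\ell(w),\ell(w')\le2K .
\end{equation}

Let $w_j$ be given by Lemma~\ref{lem:prune} with $a=j$. If $\ell(w_J)\le K$, take $\nu=e^{-J}w_J$. Otherwise, note that $w_{-1}=0$, because $ew_{-1}\le P$. So there is a $j\in\{0,\dots,J\}$ with $\ell(w_{j-1})\le K<\ell(w_j)$.

We split $w_j$ into pieces of cost at most $2K$. List its support in lexicographic order. Charge each word $y$ the amount $\ln w_j(y)$, plus the number of its prefixes that no earlier word has. The charges sum to $\ell(w_j)$, and each is at most $J+n+1$. Group the words according to the value of $\lceil(\text{cumulative charge})/K\rceil$. This gives $M=\lceil\ell(w_j)/K\rceil\le2\ell(w_j)/K$ groups of consecutive words, each of total charge at most $K+J+n+1$. A prefix that a group shares with an earlier word is a prefix of the first word of the group. Hence the restriction $w^{(k)}$ of $w_j$ to the $k$-th group has
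\[
\ell(w^{(k)})\le K+J+2(n+1)\le2K
\]
for large $n$, as $K$ grows exponentially.

Each $\nu_k=\max\{e^{1-j}w_{j-1},e^{-j}w^{(k)}\}$ has the form \eqref{eq:family} and is dominated by $P$. The groups are disjoint, so $\sum_k\nu_k\ge(M-1)e^{1-j}w_{j-1}+e^{-j}w_j$ pointwise. The function $\alpha$ is increasing, with slope at most $f(0)/\sqrt n$. Therefore
\begin{align*}
\max_k\|\nu_k\|_1&\ge\frac{M-1}M\,\alpha(j-1)+\frac{\alpha(j)+e^{-j}\ell(w_j)}M
\ \ge\ \alpha(j-1)+\frac{e^{-j}K}2\\
&\ge\alpha(J)+\frac{f(0)}{\sqrt n}\left(e^{J-j}-(J-j+1)\right)\ \ge\ \alpha(J)\ >\ \epsilon .
\end{align*}
This proves the claim.

By \eqref{eq:overlap}, distinct messages receive distinct functions $\nu$. Lemma~\ref{lem:count} gives $N^*(n)\le(J+1)e^{CK}$. Thus $\ln\ln N^*(n)\le a_n-\frac12\ln n+O(1)$, and (a) is proved.

\subsection{Achievability and Converse (Zero variance)}\label{sec:zero}
\emph{Part (b).} Use an optimal row $n$ times. Every resulting word has probability $e^{-nH}$. Apply Lemma~\ref{lem:hash} with $\cR=\emptyset$, $\rho=e^{nH}$, $\delta=\frac14\min\{\lambda_1,\lambda_2\}$, and a constant $t_1$ with $e^{-\gamma t_1}\le\delta$. This gives the lower bound.

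For the converse, each of the finitely many rows has $\xi=0$ or $\E[\xi]<0$. So there is an $s>0$ with
\begin{equation}\label{eq:mgf}
\E[e^{s\xi}]\le1\qquad\text{for all }q\in\cQ .
\end{equation}
Let $P$ be admissible, and let $\mathcal E$ be the set of $y^n$ with $P(y^k)\ge e^{-kH-b}$ for all $k\le n$. The maximal inequality for nonnegative supermartingales gives $P(\mathcal E)\ge1-e^{-sb}$. Put $a=nH+2b$ and $w=\lfloor e^aP\rfloor\mathbf 1_{\mathcal E}$. Then $e^{-a}w\le P$, and for a large constant $b$,
\[
e^{-a}\|w\|_1\ge(1-e^{-b})(1-e^{-sb})>\epsilon,\qquad
\ell(w)\le\sum_{k=0}^ne^{kH+b}+e^a=O(e^{nH}).
\]
Now \eqref{eq:overlap} and Lemma~\ref{lem:count} give $\ln N^*(n)=O(e^{nH})$.

\emph{Part (c).} Let $\sigma=\sigma_+$. Redefine $F(z)=2\Phi(z/\sigma)-1$ for all real $z$, and let $f=F'$. Then $F^{-1}(\epsilon)=L(\epsilon)>0$. For positive constants $A$ and $\theta'$, set
\[
U_\pm=F(z)\pm A\tau^{-1/2}\omega(z),\qquad z=(r\pm\theta'\ln\tau)/\sqrt\tau .
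\]
These functions are smooth, so \eqref{eq:A1} and \eqref{eq:A2} in the Appendix hold everywhere, with $\theta=\mp\theta'$. They give
\[
\D_qU_\pm=\tau^{-1/2}f\left[d-\frac{(m_2-\sigma^2)z}{2\sigma^2\sqrt\tau}\right]\pm A\tau^{-1}d\,\omega'\mp\tau^{-3/2}B'_q+O(\tau^{-2}\omega),
\]
where
\[
B'_q\ge\theta'f-A\left(\frac{m_2}2\omega''+\frac z2\omega'+\frac\omega2\right)-C\omega\ \ge\ \theta'f+A\left(\frac\omega4-Cf\right)-C\omega,
\]
with $C$ independent of $A$ and $\theta'$. Choose first $A$ and then $\theta'$ so large that $B'_q\ge\omega$.

If $U_->0$, then $z>0$ and $\omega'<0$. The square bracket is then nonnegative if $d=0$. If $d>0$, it is nonnegative for $z\le\ln\tau$ and large $\tau$, and its contribution is $O(\tau^{-2}\omega)$ for larger $z$. Thus $U_-$ satisfies (U1) and (U3) with $\theta=\theta'$ and a suitable $\tau_0$. Section~\ref{sec:conv} uses no other part of Lemma~\ref{lem:U}, so it gives the upper bound in (c).

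For achievability, enlarge $\tau_0$ so that $\D_qU_+\le0$ for $\tau\ge\tau_0$ and $q=W_x$, $x\in\cX_+$. Fix $r_0\ge\max|\xi|$ such that $U_+(\tau_0,r)\ge1$ for $r\ge r_0$. This is possible because $\omega$ decays more slowly than $1-F$. Use \eqref{eq:state} with $a=nH+\sqrt nL(\epsilon)-\theta'\ln n-b$, so that initially $r>r_0$ for large $n$. Send a symbol from $\cX_+$ until $r\le r_0$. From then until time $n$, send a symbol from $\cX_-$, which keeps $r$ constant.

Let $\cV$ be the set of words of length $n$ that end with $r\le r_0$, and let $\cR$ contain the others. When $r\le r_0$ first holds, we have $r\ge0$ and hence $U_+\ge0$. Optional stopping gives $P(\cR)\le U_+(n+\tau_0,a-nH)\le\epsilon-3n^{-1/2}$ for a large constant $b$ and all large $n$. Apply Lemma~\ref{lem:hash} with $\rho=e^{a-r_0}$, $\delta=n^{-1/2}$, and $t_1=\lceil\gamma^{-1}\ln n\rceil$, for which $\mu\le1/n$. Since $N^*$ is nondecreasing in the blocklength, the lower bound in (c) follows. \hfill$\blacksquare$

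\section{Proof of Theorem~\ref{thm:rand}}\label{sec:prand}
Now let $\cQ$ be the convex hull of the rows, $H=C_{\IDF}>0$, and $N^*=N^*_{\IDF}$. The output law of any randomized encoder is admissible, because $P(\cdot|v)=\sum_x\Pr[X_{|v|+1}=x\mid v]\,W_x$. Conversely, every admissible law is obtained by drawing each input from a suitable distribution that depends on the past outputs.

\subsection{Output Distributions near $q^*$}
Let $\cQ_0$ be the convex hull of $\{W_x:x\in\cX_0\}$. It contains $q^*$, since $\E_{q^*}[\xi_*]=0$.

\begin{lemma}\label{lem:local}
Every $q\in\cQ$ satisfies $|m_2-V|+|m_3-T(q^*)|\le C\sqrt d$, and there is an $\eta\in\cK$ with
\[
d\ge\tfrac12\|\eta\|^2-Cd^{3/2},\qquad m_2-V=\langle\eta,\xi_*^2\rangle+O(d).
\]
If $q=q^*(1+\eta)\in\cQ_0$, then $d=\frac12\|\eta\|^2+O(\|\eta\|^3)$ and $m_2-V=\langle\eta,\xi_*^2\rangle+O(\|\eta\|^2)$.
\end{lemma}
\begin{IEEEproof}
Put $\tilde\eta=q/q^*-1$. We have
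\[
d=D(q\|q^*)-\E_q[\xi_*],
\]
where the relative entropy $D(q\|q^*)$ and the term $-\E_q[\xi_*]$ are both nonnegative. Pinsker's inequality gives $\|\tilde\eta\|\le C\sqrt d$. The functions $D(q\|q^*)$, $m_2$, and $m_3$ are bounded, and they are smooth near $q^*$, which has full support. Hence $m_3=T(q^*)+O(\|\tilde\eta\|)$ and
\[
D(q\|q^*)=\tfrac12\|\tilde\eta\|^2+O(\|\tilde\eta\|^3),\qquad m_2=V+\langle\tilde\eta,\xi_*^2-2\xi_*\rangle+O(\|\tilde\eta\|^2).
\]
This proves the first claim. Since $\xi_*$ is orthogonal to $\cK$, it also proves the last.

Finally, write $q$ as a mixture of rows. The total weight outside $\cX_0$ is at most $-C\,\E_q[\xi_*]\le Cd$. Moving this weight to $q^*$ gives a distribution $q^*(1+\eta)\in\cQ_0$ with $\eta\in\cK$ and $\|\eta-\tilde\eta\|\le Cd$. Inserting this into the two expansions gives the remaining claim.
\end{IEEEproof}

\subsection{Comparison Functions}
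Assume $V>0$. We prove Lemma~\ref{lem:U} for the present $\cQ$, with $\sigma_-=\sigma_+=\sqrt V$ and $\theta=\theta_{\IDF}$. Replace \eqref{eq:g} by
\[
g(z)=T(q^*)\frac{z^2-V}{6V^2}+\frac{z^2\beta_{\sgn z}^2}{8V^2}.
\]
Then $\int gf=(\beta_+^2+\beta_-^2)/(16V)$, so \eqref{eq:solv} holds. Define $G$ and $A$ as before, and define $U_\pm$ by \eqref{eq:U} without its last term. Now $F$ is smooth, and $g$ and $G''$ are locally Lipschitz on the whole line. As shown in the Appendix, \eqref{eq:exp} then holds without its second line.

Steps 1 and 2 in the proof of Lemma~\ref{lem:U} are unchanged, with $q(\tau,r)=q^*$ for $|z|>\ln\tau$. Let $|z|\le\ln\tau$, and put
\[
s=\frac{|z|\,\beta_{\sgn z}}{2V\sqrt\tau}.
\]

Suppose first that $d>\tau^{-11/12}$. By Lemma~\ref{lem:local}, $|m_2-V|\tau^{-1/2}\le Cd\,\tau^{-1/24}$. Also $\tau^{-1}\le d\,\tau^{-1/12}$. Hence $\Gamma_q+O(R_q)\ge d/2$. If $U_->0$, then \eqref{eq:drift} and \eqref{eq:B} give $\D_qU_-\ge\tau^{-7/4}\omega/16$.

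Suppose next that $d\le\tau^{-11/12}$. Each of $d^{3/2}$, $d\tau^{-1/2}$, and $\sqrt d\,\tau^{-1}$ is then at most $\tau^{-11/8}$. With $\eta$ from Lemma~\ref{lem:local} and by \eqref{eq:beta},
\begin{align}
\Gamma_q+O(R_q)&\ge\tfrac12\|\eta\|^2-\frac{z\langle\eta,\xi_*^2\rangle}{2V\sqrt\tau}+\tfrac12s^2-Cp\tau^{-11/8}\notag\\
&\ge\tfrac12(\|\eta\|-s)^2-Cp\tau^{-11/8}.\label{eq:square}
\end{align}
So the first term of \eqref{eq:exp} is at least $-C\tau^{-15/8}\omega$, and the second is $O(\tau^{-2}\omega)$. Again $\D_qU_-\ge\tau^{-7/4}\omega/16$, which proves (U3).

For (U2), let $\eta_\pm$ attain the maxima in \eqref{eq:beta}. Note that $\|\eta_\pm\|=1$ if $\beta_\pm>0$. Put $\eta=s\,\eta_{\sgn z}$ and $q(\tau,r)=q^*(1+\eta)$. As $s=O(\tau^{-1/2}\ln\tau)$, for large $\tau$ this $q$ lies in $\cQ_0$ and satisfies $q\ge q^*/2$ and $d\le\tau^{-11/12}$. In particular, $|\xi|\le C$ and $H(q)\ge H/2$. By the last part of Lemma~\ref{lem:local}, both steps in \eqref{eq:square} are now equalities up to $O(p\tau^{-11/8})$, and $\|\eta\|=s$. Hence $\D_qU_+=-\tau^{-7/4}B_q+O(\tau^{-15/8}\omega)\le0$.

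\subsection{Achievability and Converse}
Sections~\ref{sec:ach} and~\ref{sec:conv} use only Lemma~\ref{lem:U} and the identification of output laws with admissible laws. For $V>0$, they therefore apply verbatim, with $F^{-1}(\epsilon)=\sqrt V\,\Phi^{-1}(\epsilon)$.

If $V=0$, then $q^*$ is uniform and $H=\ln|\cY|$. Every $q$ satisfies $\E[e^{\xi}]\le|\cY|e^{-H}=1$, so \eqref{eq:mgf} holds with $s=1$. The proof of Theorem~\ref{thm:det}(b) applies, with $q^*$ in place of the optimal row. \hfill$\blacksquare$

\section{Conclusion}
The second-order capacity of identification with noiseless feedback is now determined for every DMC of positive transmission capacity, in both encoding models and for all positive error probabilities with sum below one. Outside the case of Theorem~\ref{thm:det}(c), the quantity $\ln N^*$ is determined up to a constant factor.

The exact logarithmic term in Theorem~\ref{thm:det}(c) remains open. The same holds for the bounded terms, where $\lambda_1$ and $\lambda_2$ might enter separately.

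\appendix[Proof of Lemma~\ref{lem:exp}]
Let $z+h$ be the value of the variable $z$ at $(\tau-1,r-\xi)$. Then
\[
z+h=\sqrt{\frac\tau{\tau-1}}\left(z-\frac\xi{\sqrt\tau}+\frac\theta{\sqrt\tau}\ln\frac\tau{\tau-1}\right),
\]
so $h=-\xi\tau^{-1/2}+\frac z{2\tau}+(\theta-\frac\xi2)\tau^{-3/2}+O((1+|z|+|\xi|)\tau^{-2})$. Consequently,
\begin{align*}
\E[h]&=d\tau^{-1/2}+\tfrac z{2\tau}+(\theta+\tfrac d2)\tau^{-3/2}+O((1+|z|)\tau^{-2}),\\
\E[h^2]&=m_2\tau^{-1}+dz\tau^{-3/2}+O((1+|z|)^2\tau^{-2}),\\
\E[h^3]&=-m_3\tau^{-3/2}+O((1+|z|)^3\tau^{-2}).
\end{align*}
For large $\tau$, we have $|h|\le C(1+|\xi|)(1+|z|)\tau^{-1/2}$ and $|h|\le C(1+|\xi|)+|z|/2$. The second bound gives $1+|z|\le C(1+|\xi|)(1+|\zeta|)$ for every $\zeta$ between $z$ and $z+h$. Thus, if $|\phi^{(k)}(\zeta)|\le C(1+|\zeta|)^{-2-k}$, the uniform moment bounds on $\xi$ imply
\[
\E\Big[|h|^k\operatorname*{ess\,sup}_\zeta|\phi^{(k)}(\zeta)|\Big]=O(\tau^{-k/2}\omega(z)).
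\]
This applies to $\phi\in\{G,f,\omega\}$ with $k\le3$, and to $F$ with $k=4$.

\emph{Regular steps.} In the randomized model, $F'''$, $G''$, and $f''$ are locally Lipschitz on $\mathbb R$, so Taylor's formula applies at every point. In the deterministic model, they are locally Lipschitz on each half-line. There we let $u_0=1+\max|\xi|$, with the maximum over all rows, and assume for now that $|u|>u_0$. Then $z$ and $z+h$ have the same sign. In both models, Taylor's formula gives
\begin{align}
\D_qF={}&\tau^{-1/2}f\left[d-\frac{(m_2-\sigma^2)z}{2\sigma^2\sqrt\tau}\right]
+\tau^{-3/2}\left[\theta f-\frac{m_3}6f''+\frac d2(f+zf')\right]+O(\tau^{-2}\omega),\label{eq:A1}\\
\D_q(\tau^{-\kappa}\phi)={}&\tau^{-\kappa-1/2}d\,\phi'+\tau^{-\kappa-1}\left[\frac{m_2}2\phi''+\frac z2\phi'+\kappa\phi\right]+O(\tau^{-\kappa-3/2}\omega)\label{eq:A2}
\end{align}
for $\phi\in\{G,f,\omega\}$ and $\kappa\in\{\frac12,\frac34\}$.

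For $\phi=G$ and $\kappa=\frac12$, the bracket in \eqref{eq:A2} equals $(g-\theta)f+\frac12(m_2-\sigma^2)G''$, by \eqref{eq:G}. Adding \eqref{eq:A1} gives
\[
\D_q(F+\tau^{-1/2}G)=\tau^{-1/2}f\,[\Gamma_q+O(R_q)]+O(\tau^{-2}\omega).
\]
For $\phi=f$ and $\kappa=\frac34$, the bracket equals $\frac14f+\frac12(m_2-\sigma^2)f''$. Hence
\[
\D_q\big(\tau^{-3/4}(\omega-Af)\big)=\tau^{-5/4}d\,\omega'-\tau^{-7/4}B_q+O(\tau^{-1/2}fR_q)+O(\tau^{-9/4}\omega).
\]
These two formulas give the first line of \eqref{eq:exp}. This finishes the randomized model.

\emph{Steps near zero.} In the deterministic model, let $|u|\le u_0$, so that $z$ and $h$ are $O(\tau^{-1/2})$. The functions $F''$, $G'$, and $f'$ are Lipschitz across zero. Expanding $F$ to second order, and $G$ and $f$ to first order, shows that \eqref{eq:A1} and \eqref{eq:A2} remain valid with an additional error $O(\tau^{-3/2})$. This is the indicator term in \eqref{eq:exp}.

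\emph{The last term of \eqref{eq:U}.} This term occurs only in the deterministic model, where $\xi$ is bounded. For large $\tau$, it contributes only if $|z|\le3$. The next value of $u$ is $u'=u-\xi+O(1/\tau)$, and $\psi$ is $1$-Lipschitz. Moreover, $\psi(u)=O(\sqrt\tau)$ and $\chi(z+h)-\chi(z)=-\chi'(z)\xi\tau^{-1/2}+O(1/\tau)$. Therefore
\[
\E[\psi(u')\chi(z+h)]-\psi(u)\chi(z)=S_q+O(d+\tau^{-1/2}).
\]
The change of the factor $\tau^{-11/8}$ contributes $O(\tau^{-15/8})$. So the contribution to $\D_qU_\pm$ is
\[
\mp\tau^{-11/8}S_q+O(d\tau^{-11/8}+\tau^{-15/8}).
\]
As $f$ and $\omega$ are bounded below for $|z|\le3$, this error is $O(\tau^{-1/2}fR_q+\tau^{-15/8}\omega)$. This proves \eqref{eq:exp}. \hfill$\blacksquare$

\end{document}
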